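\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hp}{\tbinom{H}{\wedge}}
\newcommand{\Ht}{\tbinom{H}{\triangle}}

\begin{document}

\title[Moderate deviations of subgraph counts by switching]{Moderate deviations of subgraph counts in $G(n,m)$: a short proof by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
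Goldschmidt, Griffiths and Scott determined the asymptotic rate of moderate deviations of subgraph counts in the random graph $G(n,m)$. We give a short and self-contained proof of their theorem, which covers the dense and sparse cases together and applies in a somewhat larger range. We tilt $G(n,m)$ by the subgraph count and compute the mean of the count in the tilted model from a single switching identity. The proof uses no martingales, and no tail inequality beyond Markov's.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number of copies of a fixed graph in a random graph has been studied on several scales. On the scale of the standard deviation there are the central limit theorems of Ruci\'nski~\cite{Ruc} for $G(n,p)$ and of Janson~\cite{Jan} for $G(n,m)$. On the scale of the mean there is an extensive theory of large deviations; see Chatterjee and Varadhan~\cite{CV}, Dembo and Lubetzky~\cite{DL}, and Harel, Mousset and Samotij~\cite{HMS}.

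Moderate deviations lie between these two scales. For $G(n,p)$ they were studied by D\"oring and Eichelsbacher~\cite{DE} and by F\'eray, M\'eliot and Nikeghbali~\cite{FMN}. The problem is more delicate in $G(n,m)$, where a surplus of copies cannot be obtained from a surplus of edges. Goldschmidt, Griffiths and Scott~\cite{GGS} found the asymptotic rate in this model, for a general subgraph, by analysing a martingale along the random graph process. Alvarado, de Oliveira and Griffiths~\cite{AOG} extended that method to much sparser graphs in the case of triangles and paths of length two, obtaining the rate up to a constant factor. The lower tail for triangles has been studied at larger deviations by Neeman, Radin and Sadun~\cite{NRS} and by Alvarado, Dias and Griffiths~\cite{ADG}.

The purpose of this article is to give a short proof of the main theorem of~\cite{GGS}. We begin with the notation needed to state it.

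Let $H$ be a fixed graph with $v$ vertices and $e$ edges. Denote by $\Hp$ and $\Ht$ the numbers of its subgraphs which are paths of length two and triangles, respectively. For a graph $G$, let $N_H(G)$ count the injections $V(H)\to V(G)$ which send edges to edges. Put $N:=\binom n2$, and for $t\in(0,1)$ let $G_{n,t}$ be a uniformly random graph on $[n]$ with $m:=\lfloor tN\rfloor$ edges. With $(x)_k$ denoting the falling factorial, the mean of $N_H(G_{n,t})$ and the deviation from it are
\[
L_H(m)\,:=\,\frac{(n)_v(m)_e}{(N)_e}\qquad\text{and}\qquad D_H(G_{n,t})\,:=\,N_H(G_{n,t})-L_H(m)\,.
\]
The rate is governed by the function
\begin{equation}\label{eq:gamma}
\gamma_H(t)\,:=\,\Big(4\Hp^2\,t^{2e-2}(1-t)^2\,+\,12\Ht^2\,t^{2e-3}(1-t)^3\Big)^{-1}.
\end{equation}
We write $f\ll g$, or $g\gg f$, to mean that $f/g\to0$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that $\Hp\ge1$, that $t=t(n)\in(0,1)$ stays bounded away from $1$, and that the positive sequence $(\alpha_n)$ satisfies
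\begin{equation}\label{eq:range}
1\,\ll\,\gamma_H(t)\,\alpha_n^2\,\ll\,t^{2e-3}n\,.
\end{equation}
Then each of the probabilities
\[
\PP\big(D_H(G_{n,t})>\alpha_nn^{v-3/2}\big)\qquad\text{and}\qquad\PP\big(D_H(G_{n,t})<-\alpha_nn^{v-3/2}\big)
\]
is equal to $\exp\big(-(1+o(1))\gamma_H(t)\alpha_n^2\big)$.
\end{theorem}

This contains both cases of the theorem of Goldschmidt, Griffiths and Scott.

\begin{cor}[{\cite[Theorem 1.1]{GGS}}]\label{cor:GGS}
The conclusion of Theorem~\ref{thm:main} holds if~\eqref{eq:range} is replaced by either of the following conditions:
\begin{enumerate}
\item[(i)] $t$ is constant and $1\ll\alpha_n\ll n^{1/2}$;
\item[(ii)] $\max\{t^{1/2}n^{-1/2}\log n,\,t^{e-3/2}\}\ll\alpha_n\ll\min\{t^{2e-5/2}n^{1/2},\,t^{e+2}n^{1/2}\}$.
\end{enumerate}
\end{cor}

\begin{proof}
As $\Hp\ge1$ and $t$ is bounded away from $1$, we have
\begin{equation}\label{eq:gammabounds}
\gamma_H(t)=O(t^{2-2e})\qquad\text{and}\qquad 1/\gamma_H(t)=O(t^{2e-3})\,.
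\end{equation}
So~\eqref{eq:range} holds whenever $t^{e-3/2}\ll\alpha_n\ll t^{2e-5/2}n^{1/2}$, and this follows from each of (i) and (ii).
\end{proof}

\begin{remark}
Two of the four restrictions in (ii) turn out to be unnecessary. For triangles, for example, (ii) allows rates $\gamma_H(t)\alpha_n^2\ll t^7n$, while~\eqref{eq:range} allows rates $o(t^3n)$. We do not claim that~\eqref{eq:range} is optimal when $t\to0$. The article~\cite{GGS} also contains other results, including a tail bound for deviations of all sizes, which we neither use nor reprove.
\end{remark}

\subsection*{A discussion of the approach}

Give each graph $G$ with $m$ edges a weight $\exp(\lambda N_H(G))$. By a standard change of measure, it is enough to find the \emph{mean} of $N_H$ in this tilted model. The mean is a finite sum of correlations $w(F)$, where $w(F)$ is the expected product of the centred edge indicators of the pairs in a small set $F$.

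To find $w(F)$, we exchange the pairs of $F$ with randomly chosen edges. This expresses $w(F)$ as an alternating sum of ratios of weights, which we expand by Taylor's theorem. The linear term is negligible unless $F$ is a path of length two or a triangle, and these two cases give the two summands in~\eqref{eq:gamma}. The quadratic error is bounded by a small multiple of the correlations themselves, plus a negligible term, and so it can be absorbed. This last step is the reason that the proof is short. The argument of~\cite{GGS} needs exponential tail bounds for sums of powers of degree and codegree deviations, for the error in an approximate martingale representation, and for conditional covariances. Here one second moment calculation, Lemma~\ref{lem:quad}, takes the place of all of them.

Several of the ingredients have appeared before. The expansion in centred edge indicators, and the special role of paths and triangles in $G(n,m)$, go back to Janson and Nowicki~\cite{JN} and Janson~\cite{Jan}. The change of measure is Cram\'er's, in the form of the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ}, and it was applied to $G(n,p)$ in~\cite{DE}. Chatterjee~\cite{Cha} controls the derivative of a Laplace transform by means of an exchangeable pair. Bounding a family of correlations in terms of its own maximum is familiar from the Kirkwood--Salsburg equations~\cite[Chapter 4]{Rue}. For sparse graphs we truncate the count using subgraphs of bounded degree, a device of Warnke~\cite{War} and of \v Sileikis and Warnke~\cite{SW}.

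The tilted model is an exponential random graph conditioned on its number of edges. The closest work on that model is by Fang, Liu, Su and Wang~\cite{FLSW}. Using Stein's method and higher-order concentration inequalities, they prove a central limit theorem for the number of paths of length two in the dense case. To first order in the tilt, their centring agrees with our Proposition~\ref{prop:w}. Liu, Liu and Lu~\cite{LLL} use tilting to obtain moderate deviations in exponential random graphs whose number of edges is not fixed.

\subsection*{Layout of the article}

Section~\ref{sec:tilt} introduces the tilted model and states Proposition~\ref{prop:mean}, which gives its mean. The switching identity is proved in Section~\ref{sec:switch}, and it is used in Section~\ref{sec:corr} to prove Proposition~\ref{prop:mean}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}.

\subsection*{Notation}

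From now on the hypotheses of Theorem~\ref{thm:main} are in force and $n$ is large. In particular $v\ge3$, $e\ge2$ and $tn\ge t^{2e-3}n\gg1$, so that $m\gg n$. Replacing $t$ by $m/N$ changes $t$ and $\gamma_H(t)$ by factors $1+o(1)$, and so we may assume that $t=m/N$. We abbreviate $\alpha_n$ and $\gamma_H(t)$ to $\alpha$ and $\gamma$. The letter $e$ always means $e(H)$. Implicit constants may depend on $H$, on the distance of $t$ from $1$, and on the fixed real number $s$ introduced in Section~\ref{sec:tilt}.

A graph on $[n]$ is identified with its set of edges, and $\Delta(G)$ is its maximum degree. The letters $\phi,\psi$ denote injections $V(H)\to[n]$, and $H_\phi$ is the image of $E(H)$ under $\phi$. Thus $N_H(G)=\sum_\phi\one\{H_\phi\subseteq G\}$. For a set $F$ of pairs, let $c(F)$ be the number of $\phi$ with $F\subseteq H_\phi$. Then
\begin{equation}\label{eq:count}
c(F)=O(n^{v-k})\quad\text{if $F$ spans $k$ vertices,}
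\end{equation}
while $c(F)=2\Hp(n-3)_{v-3}$ if $F$ is a path of length two and $c(F)=6\Ht(n-3)_{v-3}$ if $F$ is a triangle.

\section{Tilting $G(n,m)$ by a truncated subgraph count}\label{sec:tilt}

We shall use four parameters:
\[
r:=\gamma\alpha^2,\qquad \delta:=\alpha t^{-e}n^{-3/2},\qquad \theta:=\gamma\alpha n^{-1/2},\qquad d:=n/\theta\,.
\]
They are the rate, the deviation as a proportion of $t^en^v$, the strength of the tilt, and a cut-off for the degrees. Note the identity
\begin{equation}\label{eq:thetadelta}
\theta/n\,=\,\gamma t^e\delta\,.
\end{equation}
By~\eqref{eq:range} and~\eqref{eq:gammabounds} we have $\theta^2=\gamma r/n\ll\gamma t^{2e-3}=O(1/t)$. Hence
\begin{equation}\label{eq:theta}
\theta\ll t^{-1/2}\ll n^{1/2},\qquad d\gg tn\gg r\qquad\text{and}\qquad d\gg n^{1/2}\,.
\end{equation}
Also $\delta tn^{3/2}=\alpha t^{1-e}=\Omega(r^{1/2})$, so that $\delta\gg t^{-1}n^{-3/2}$. Together with~\eqref{eq:theta}, this shows that
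\begin{equation}\label{eq:negl}
\frac1m\,,\qquad\frac{\theta}{tn^2}\,,\qquad\frac{\theta^2}{n^2}\qquad\text{and}\qquad n^K\exp(-d)\qquad\text{are all }o(\delta)\,,
\end{equation}
for any fixed $K$.

To stop the tilt from favouring vertices of very large degree, we replace $N_H$ by
\[
X(G)\,:=\,\max\big\{N_H(G')\,:\,G'\subseteq G,\ \Delta(G')\le d\big\}\,.
\]
Clearly $X(G)=N_H(G)$ whenever $\Delta(G)\le d$. (If $t$ is constant then $d>n$, and the truncation has no effect.)

\begin{lem}\label{lem:lip}
For every graph $G$ and pair $f$, we have $0\le X(G\cup\{f\})-X(G)\le2e\,d\,n^{v-3}$.
\end{lem}

\begin{proof}
The first inequality is clear. If $G'$ attains the maximum for $G\cup\{f\}$ then $X(G)\ge N_H(G'\setminus\{f\})$, so it suffices to count the embeddings of $H$ in $G'$ which use $f$. There are $2e$ ways to map an edge of $H$ onto $f$. Since $e\ge2$, some vertex $u$ outside this edge has a neighbour in $H$. The other $v-3$ vertices can be placed in at most $n^{v-3}$ ways, after which there are at most $d$ places for $u$.
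\end{proof}

Fix $s\in\mathbb{R}$ and put $\lambda:=s\theta n^{2-v}$. Let $\PP_s$ be the probability measure on graphs $G$ with vertex set $[n]$ and $m$ edges given by
\[
\PP_s(G)\,\propto\,\exp(\lambda X(G))\,,
\]
and let $\E_s$ be the corresponding expectation. Thus $\PP_0$ is the law of $G_{n,t}$. We note two properties. First, $\PP_s$ is invariant under permutations of the vertices, and so each pair is an edge with probability exactly $t$. Second, by Lemma~\ref{lem:lip} and the choice of $d$, adding or removing an edge changes $\lambda X$ by at most $2e|s|$.

The following proposition is the heart of the proof.

\begin{prop}\label{prop:mean}
For each fixed $s\in\mathbb{R}$, we have $\E_s[X]=L_H(m)+\big(s/2+o(1)\big)\alpha n^{v-3/2}$.
\end{prop}

\section{Switchings in the tilted model}\label{sec:switch}

Let $F$ be a set of at most $n$ pairs. Sample $G$ from $\PP_s$, and then choose distinct edges $g_f\in G$, one for each $f\in F$, uniformly at random. We include this choice in $\PP_s$ and $\E_s$. On the event $\A:=\{G\cap F=\emptyset\}$ define, for each $S\subseteq F$,
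\[
G^S\,:=\,\big(G\setminus\{g_f:f\in S\}\big)\cup S\qquad\text{and}\qquad U_S\,:=\,\lambda\big(X(G^S)-X(G)\big)\,.
\]
The graph $G^S$ has $m$ edges and $G^S\cap F=S$. It differs from $G$ in $2|S|$ pairs, and so
\begin{equation}\label{eq:U}
|U_S|\,\le\,4e|s|\,|S|\,.
\end{equation}

\begin{lem}\label{lem:switch}
For all $S\subseteq F$,
\[
\PP_s(G\cap F=S)\,=\,\frac{(m)_{|S|}}{(N-m-|F\setminus S|)_{|S|}}\;\E_s\big[\one_\A\exp(U_S)\big]\,.
\]
\end{lem}

\begin{proof}
We have $\PP_s(G)\exp(U_S)=\PP_s(G^S)$, and given $G$ each sequence $(g_f)_{f\in S}$ has probability $1/(m)_{|S|}$. Therefore $(m)_{|S|}\E_s[\one_\A\exp(U_S)]$ is the sum of $\PP_s(G^S)$ over all choices of a graph $G\in\A$ and a sequence $(g_f)_{f\in S}$. Each graph $G'$ with $m$ edges and $G'\cap F=S$ occurs as $G^S$ exactly $(N-m-|F\setminus S|)_{|S|}$ times, since the $g_f$ may be any distinct pairs outside $G'\cup F$, and they determine $G$.
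\end{proof}

We draw two consequences. The first is a pair of crude bounds.

\begin{cor}\label{cor:crude}
There is a constant $C$ such that
\begin{enumerate}
\item[(i)] $\PP_s(S\subseteq G)\le(Ct)^{|S|}$ for every set $S$ of at most $n$ pairs, and
\item[(ii)] $\PP_s(\Delta(G)>d/2)\le\exp(-d)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $F=S$ in Lemma~\ref{lem:switch}, and use~\eqref{eq:U} and $m/(N-m-n)=O(t)$. For (ii), let $k:=\lceil d/2\rceil$; we may assume that $k<n$. By (i), the probability that $G$ contains a star with $k$ edges is at most $n\binom nk(Ct)^k\le n(3Ctn/k)^k$. This is at most $\exp(-d)$, because $d\gg tn$ and $d\gg n^{1/2}$.
\end{proof}

The second consequence concerns the centred edge indicators and their correlations,
\[
y_f\,:=\,\frac{\one\{f\in G\}}{t}-1\,,\qquad y_F\,:=\,\prod_{f\in F}y_f\qquad\text{and}\qquad w(F)\,:=\,\E_s[y_F]\,.
\]

\begin{cor}\label{cor:alt}
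If $|F|\le2e$, then
\[
w(F)\,=\,\E_s\Big[\one_\A\sum_{S\subseteq F}(-1)^{|F\setminus S|}\exp(U_S)\Big]\,+\,O(1/m)\,.
\]
\end{cor}

\begin{proof}
On the event $G\cap F=S$ we have $y_F=(-1)^{|F\setminus S|}\big((N-m)/m\big)^{|S|}$. The product of $\big((N-m)/m\big)^{|S|}$ with the fraction in Lemma~\ref{lem:switch} is $1+O(1/m)$, and $U_S$ is bounded by~\eqref{eq:U}. Now sum over $S$.
\end{proof}

\section{Correlations in the tilted model -- Proposition~\ref{prop:mean}}\label{sec:corr}

We show that only paths of length two and triangles have significant correlations. For a non-empty set $F$ of pairs, define
\[
\mu(F)\,:=\,\begin{cases}
2s\Hp\,\gamma\,t^{2e-2}(1-t)^2\,\delta&\text{if $F$ is a path of length two,}\\[3pt]
6s\Ht\,\gamma\,t^{2e-3}(1-t)^3\,\delta&\text{if $F$ is a triangle,}\\[3pt]
0&\text{otherwise.}
\end{cases}
\]
By~\eqref{eq:gamma}, we have $\mu(F)=O(\delta)$ in every case.

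\begin{prop}\label{prop:w}
If $1\le|F|\le2e$, then $w(F)=\mu(F)+o(\delta)$.
\end{prop}

We first check that this gives the mean of $X$.

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
For each $\phi$ we have $\one\{H_\phi\subseteq G\}=t^e\prod_{f\in H_\phi}(1+y_f)=t^e\sum_{F\subseteq H_\phi}y_F$. Among the sets $F\subseteq H_\phi$ there are $\Hp$ paths of length two and $\Ht$ triangles, so by~\eqref{eq:gamma} the values $\mu(F)$ add up to $s\delta/2$. Proposition~\ref{prop:w} now gives
\[
\E_s[N_H]\,=\,(n)_v\,t^e\big(1+s\delta/2+o(\delta)\big)\,.
\]
We also have $L_H(m)=(n)_vt^e(1+O(1/m))$, and $\E_s|X-N_H|\le n^v\exp(-d)$ by Corollary~\ref{cor:crude}(ii). By~\eqref{eq:negl} and $t\ge1/n$, both of these errors are $o(\delta t^en^v)$. Since $\delta t^en^v=\alpha n^{v-3/2}$, the result follows.
\end{proof}

Proposition~\ref{prop:w} rests on two lemmas, which deal with the linear and quadratic terms in the expansion of Corollary~\ref{cor:alt}. Their error terms involve
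\[
M\,:=\,\max\big\{|w(F)|\,:\,1\le|F|\le2e\big\}\,,
\]
about which we assume nothing. On the event $\A$, put $B_S:=N_H(G^S)-N_H(G)$.

\begin{lem}\label{lem:lin}
If $2\le|F|\le2e$, then
\[
\lambda\,\E_s\Big[\one_\A\sum_{S\subseteq F}(-1)^{|F\setminus S|}B_S\Big]\,=\,\mu(F)+o(\delta+M)\,.
\]
\end{lem}

\begin{lem}\label{lem:quad}
If $|F|\le2e$ and $S\subseteq F$, then $\lambda^2\,\E_s\big[\one_\A B_S^2\big]=o(\delta+M)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
If $|F|=1$ then $w(F)=0=\mu(F)$, so let $2\le|F|\le2e$. When $\Delta(G)\le d/2$, both $G$ and $G^S$ have maximum degree at most $d$, and so $U_S=\lambda B_S$. In any case $U_S=O(1)$ and $\lambda B_S=O(\theta n^2)=O(n^3)$. Hence, on $\A$,
\[
\exp(U_S)\,=\,1+\lambda B_S+O\big(\lambda^2B_S^2+n^3\,\one\{\Delta(G)>d/2\}\big)\,.
\]
Substitute this into Corollary~\ref{cor:alt}. The constant terms cancel in the alternating sum. By the two lemmas, Corollary~\ref{cor:crude}(ii) and~\eqref{eq:negl}, we obtain
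\begin{equation}\label{eq:close}
w(F)\,=\,\mu(F)+o(\delta+M)\,.
\end{equation}
This is uniform in $F$, since there are only boundedly many isomorphism types. Taking the maximum over $F$ gives $M\le O(\delta)+o(M)$, and therefore $M=O(\delta)$. So the error in~\eqref{eq:close} is $o(\delta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lin}}

We work on the event $\A$, where the $2|F|$ pairs $f$ and $g_f$ are distinct; call these pairs \emph{marked}. The term $N_H(G)$ cancels from the alternating sum, so that
\[
\sum_{S\subseteq F}(-1)^{|F\setminus S|}B_S\,=\,\sum_\phi T_\phi\,,\qquad\text{where}\quad T_\phi\,:=\,\sum_{S\subseteq F}(-1)^{|F\setminus S|}\one\{H_\phi\subseteq G^S\}\,.
\]

Call $\phi$ \emph{exceptional} if $H_\phi$ contains some $g_f$ together with another marked pair. Given $G$ and the other marked pairs, $g_f$ is uniform on at least $m-2e$ edges, so it shares a vertex with another marked pair with probability $O(n/m)=O(1/(tn))$. By~\eqref{eq:count}, the expected number of exceptional $\phi$ is therefore
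\[
O\big(n^{v-4}+n^{v-3}/(tn)\big)\,=\,O(n^{v-4}/t)\,.
\]
After multiplication by $\lambda$ this is $O(\theta/(tn^2))$, which is $o(\delta)$ by~\eqref{eq:negl}.

Suppose that $\phi$ is not exceptional. If $F\subseteq H_\phi$, then $H_\phi$ contains no $g_f$ and only $S=F$ contributes, so $T_\phi=\one\{H_\phi\setminus F\subseteq G\}$. If $F\not\subseteq H_\phi$, then there is an $f\in F$ with $f,g_f\notin H_\phi$. Indeed, either $H_\phi$ contains none of the pairs $g_{f'}$, or it contains just one marked pair, and $|F|\ge2$. The terms $S$ and $S\cup\{f\}$, for $f\notin S$, then cancel, and $T_\phi=0$. Thus the left hand side in the lemma is
\begin{equation}\label{eq:lin}
\lambda\sum_{\phi\,:\,F\subseteq H_\phi}\PP_s\big(G\cap H_\phi=H_\phi\setminus F\big)\,+\,o(\delta)\,.
\end{equation}

If $F$ spans at least four vertices, then the sum has $O(n^{v-4})$ terms, and~\eqref{eq:lin} is $O(\theta/n^2)+o(\delta)=o(\delta)$, as required. Otherwise $F$ is a path of length two or a triangle. Each probability in~\eqref{eq:lin} equals
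\[
t^{e-|F|}\,\E_s\Big[\prod_{f\in F}(1-t-ty_f)\prod_{h\in H_\phi\setminus F}(1+y_h)\Big]\,=\,t^{e-|F|}(1-t)^{|F|}+O(M)\,,
\]
as one sees by multiplying out. By~\eqref{eq:thetadelta} we have $\lambda n^{v-3}=s\theta/n=s\gamma t^e\delta$. Inserting the value of $c(F)$, we find that~\eqref{eq:lin} is
\[
(1+o(1))\mu(F)+O(\theta M/n)+o(\delta)\,=\,\mu(F)+o(\delta+M)\,.\eqno\qed
\]

\subsection{Proof of Lemma~\ref{lem:quad}}

For a pair $f$, define
\[
a_f\,:=\,\sum_{\phi\,:\,f\in H_\phi}\Big(\one\big\{H_\phi\setminus\{f\}\subseteq G\big\}-t^{e-1}\Big)\,.
\]
Up to an additive constant which is the same for all $f$, this is the number of embeddings of $H$ in $G\cup\{f\}$ which use $f$. We claim that, on $\A$,
\[
B_S\,=\,\sum_{f\in S}(a_f-a_{g_f})\,+\,O(n^{v-3})\,.
\]
Indeed, the additive constants cancel. If $H_\phi$ contains at most one of the $2|S|$ switched pairs, then $\phi$ contributes equally to $B_S$ and to the sum, and by~\eqref{eq:count} there are only $O(n^{v-3})$ other $\phi$.

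Since $g_f$ is a uniformly random edge of $G$, symmetry gives
\[
\E_s\big[a_{g_f}^2\big]\,=\,\frac1m\sum_{h}\E_s\big[\one\{h\in G\}\,a_h^2\big]\,=\,\E_s\big[(1+y_f)\,a_f^2\big]\,,
\]
where $h$ runs over all $N$ pairs. It follows that, for any one pair $f$,
\begin{equation}\label{eq:BS}
\E_s\big[\one_\A B_S^2\big]\,=\,O\Big(\E_s\big[(2+y_f)\,a_f^2\big]+n^{2v-6}\Big)\,.
\end{equation}

Expand $a_f^2$ as a sum over $\phi,\psi$ with $f\in H_\phi\cap H_\psi$. Writing $P:=H_\phi\setminus\{f\}$ and $Q:=H_\psi\setminus\{f\}$, the term of $\E_s[(2+y_f)a_f^2]$ indexed by $\phi,\psi$ is
\begin{equation}\label{eq:term}
\E_s\Big[(2+y_f)\big(\one\{P\subseteq G\}-t^{e-1}\big)\big(\one\{Q\subseteq G\}-t^{e-1}\big)\Big]\,.
\end{equation}
For each $k\ge2$, there are $O(n^{2v-2-k})$ terms in which the images of $\phi$ and $\psi$ have exactly $k$ vertices in common.

If $k=2$, then $P$, $Q$ and $\{f\}$ are disjoint. Now $\one\{P\subseteq G\}-t^{e-1}$ is $t^{e-1}$ times the sum of $y_{P'}$ over the non-empty sets $P'\subseteq P$, and likewise for $Q$. So~\eqref{eq:term} is $t^{2e-2}$ times a sum of $O(1)$ correlations of non-empty sets of at most $2e-1$ pairs. Hence it is $O(t^{2e-2}M)$.

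If $k\ge3$, we write $2+y_f=1+\one\{f\in G\}/t$, multiply out, and apply Corollary~\ref{cor:crude}(i) to each product. This shows that~\eqref{eq:term} is $O(t^{|P\cup Q|})$. For $k\ge4$ we use only that this is $O(1)$. For $k=3$ we have $|P\cup Q|\ge2e-4$, and even $|P\cup Q|\ge2e-3$ if $H$ has no triangle. In both cases~\eqref{eq:gamma} gives $t^{|P\cup Q|}=O(1/(\gamma t))$.

Adding up these contributions in~\eqref{eq:BS}, and multiplying by $\lambda^2=s^2\theta^2n^{4-2v}$, we obtain
\[
\lambda^2\,\E_s\big[\one_\A B_S^2\big]\,=\,O\Big((\theta t^{e-1})^2M\,+\,\frac{\theta^2}{\gamma tn}\,+\,\frac{\theta^2}{n^2}\Big)\,.
\]
By~\eqref{eq:theta} we have $\theta t^{e-1}\le\theta t\to0$, so the first term is $o(M)$. By~\eqref{eq:thetadelta} the second term equals $\theta t^{e-1}\delta$, which is $o(\delta)$. The third is $o(\delta)$ by~\eqref{eq:negl}.\qed

\section{From the tilted mean to deviation probabilities -- Theorem~\ref{thm:main}}\label{sec:main}

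It remains to change the measure. This is the usual G\"artner--Ellis argument, which we include so that the proof is self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z:=(X-L_H(m))/(\alpha n^{v-3/2})$. By Corollary~\ref{cor:crude}(ii) with $s=0$, we have $\PP_0(X\ne N_H)\le\exp(-d)$, and $d\gg r$ by~\eqref{eq:theta}. It therefore suffices to prove that $\PP_0(Z>1)$ and $\PP_0(Z<-1)$ are both $\exp(-(1+o(1))r)$.

Define $\Lambda_n(s):=r^{-1}\log\E_0[\exp(srZ)]$. Since $srZ=\lambda(X-L_H(m))$, the density of $\PP_s$ with respect to $\PP_0$ is $\exp(srZ-r\Lambda_n(s))$. So Proposition~\ref{prop:mean} says that $\Lambda_n'(s)=\E_s[Z]\to s/2$ for every $s$. The functions $\Lambda_n'$ are increasing, and hence uniformly bounded on bounded intervals. As $\Lambda_n(0)=0$, bounded convergence gives
\[
\Lambda_n(s)\,\to\,s^2/4\qquad\text{for every }s\in\mathbb{R}\,.
\]

The upper bound is now Markov's inequality:
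\[
\PP_0(Z>1)\,\le\,\exp\big(r\Lambda_n(2)-2r\big)\,=\,\exp\big(-(1+o(1))r\big)\,.
\]

For the lower bound, fix $\eps>0$ and take $s=2+2\eps$. For $u=\pm2\eps$ we have
\[
\E_s\big[\exp\big(ur(Z-s/2)\big)\big]\,=\,\exp\big(r(\Lambda_n(s+u)-\Lambda_n(s)-us/2)\big)\,=\,\exp\big((\eps^2+o(1))r\big)\,.
\]
By Markov's inequality, $\PP_s(|Z-s/2|\ge\eps)\le2\exp(-(\eps^2+o(1))r)$, which tends to $0$. That is, $\PP_s(1<Z<1+2\eps)\to1$. Changing the measure back,
\begin{align*}
\PP_0(Z>1)\,&\ge\,\exp\big(r\Lambda_n(s)-sr(1+2\eps)\big)\,\PP_s(1<Z<1+2\eps)\\
&=\,\exp\big(-\big((1+\eps)(1+3\eps)+o(1)\big)r\big)\,.
\end{align*}
Since $\eps$ was arbitrary, this proves the result for the upper tail. The limit $s^2/4$ is an even function of $s$, so the same argument applies to $-Z$ and gives the lower tail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} J.~D. Alvarado, G. Dias and S. Griffiths, Moderate deviations of triangle counts in the Erd\H os--R\'enyi random graph $G(n,m)$: the lower tail, arXiv:2403.13792.

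\bibitem{AOG} J.~D. Alvarado, L.~G. de Oliveira and S. Griffiths, Moderate deviations of triangle counts in sparse Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$, arXiv:2305.04326.

\bibitem{Cha} S. Chatterjee, Stein's method for concentration inequalities, \emph{Probab. Theory Related Fields} \textbf{138} (2007), 305--321.

\bibitem{CV} S. Chatterjee and S.~R.~S. Varadhan, The large deviation principle for the Erd\H os--R\'enyi random graph, \emph{European J. Combin.} \textbf{32} (2011), 1000--1017.

\bibitem{DL} A. Dembo and E. Lubetzky, A large deviation principle for the Erd\H os--R\'enyi uniform random graph, \emph{Electron. Commun. Probab.} \textbf{23} (2018).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DE} H. D\"oring and P. Eichelsbacher, Moderate deviations in a random graph and for the spectrum of Bernoulli random matrices, \emph{Electron. J. Probab.} \textbf{14} (2009), 2636--2656.

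\bibitem{FLSW} X. Fang, S.-H. Liu, Z. Su and X. Wang, Conditional central limit theorems for exponential random graphs, arXiv:2506.15159.

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, Mod-$\phi$ convergence I: normality zones and precise deviations, arXiv:1304.2934.

\bibitem{GGS} C. Goldschmidt, S. Griffiths and A. Scott, Moderate deviations of subgraph counts in the Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 5517--5585; arXiv:1902.06830.

\bibitem{HMS} M. Harel, F. Mousset and W. Samotij, Upper tails via high moments and entropic stability, \emph{Duke Math. J.} \textbf{171} (2022), 2089--2192.

\bibitem{Jan} S. Janson, Orthogonal decompositions and functional limit theorems for random graph statistics, \emph{Mem. Amer. Math. Soc.} \textbf{111} (1994), no.~534.

\bibitem{JN} S. Janson and K. Nowicki, The asymptotic distributions of generalized $U$-statistics with applications to random graphs, \emph{Probab. Theory Related Fields} \textbf{90} (1991), 341--375.

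\bibitem{LLL} H.-L. Liu, S.-H. Liu and D. Lu, Fluctuations of subgraph counts in exponential random graphs, arXiv:2610.28078.

\bibitem{NRS} J. Neeman, C. Radin and L. Sadun, Moderate deviations in cycle count, arXiv:2101.08249.

\bibitem{Ruc} A. Ruci\'nski, When are small subgraphs of a random graph normally distributed?, \emph{Probab. Theory Related Fields} \textbf{78} (1988), 1--10.

\bibitem{Rue} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{SW} M. \v Sileikis and L. Warnke, Upper tail bounds for stars, arXiv:1901.10637.

\bibitem{War} L. Warnke, Upper tails for arithmetic progressions in random subsets, \emph{Israel J. Math.} \textbf{221} (2017), 317--365.

\end{thebibliography}

\end{document}
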